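\documentclass{amsart}
\usepackage{amscd, amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\into}{\hookrightarrow}
\newcommand{\tD}{\tilde{\Delta}}

\begin{document}
\title[String topology, fusion, and the graph of inversion]{String topology, fusion,
and the graph of inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Ad(E)$ be the adjoint bundle of a principal bundle with compact Lie structure group
over a closed manifold. Gruher proved that the string product and the fusion coproduct
make $h_*(Ad(E))$ a Frobenius algebra, for suitable homology theories $h_*$. We give a
short proof of this theorem. We show that the fusion coproduct is string multiplication,
on either side, by the fundamental class of the graph of inversion. The Frobenius
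relation and coassociativity then follow from the associativity of the string product,
and the counit comes from Poincar\'e duality. The proof uses only cap products and two
changes of variables, and it determines all the signs.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Lie group $G$ of dimension $g$ and a smooth principal $G$-bundle $E$ over
a closed $d$-manifold $M$. The adjoint bundle $p:X=Ad(E)=E\times_G G\to M$ is a bundle
of groups. We write $m:X\times_M X\to X$ for its multiplication, $s:M\to X$ for its unit
section, $\iota:X\to X$ for its inversion, and $\tD:X\times_M X\into X\times X$ for the
inclusion.

These maps give two operations on the homology of $X$. The string product $m_*\tD_!$ was
defined by Gruher and Salvatore \cite{gs}, following Chas and Sullivan \cite{cs}. The
fusion coproduct $\tD_*m_!$ was defined by Gruher \cite{gr}, following Freed, Hopkins,
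and Teleman \cite{fht}. The main theorem of \cite{gr} says that together they form a
Frobenius algebra. The purpose of this paper is to give a simpler proof.

Let $h^*$ be a multiplicative cohomology theory in the usual sense: its product is
associative, unital, and graded commutative. Let $h_*$ be the corresponding homology
theory, and assume that $k=h_*(\ast)$ is a graded field. An orientation of a vector
bundle will mean a Thom class in $h^*$.

\begin{definition}
Following \cite{gr}, we call $G$ \emph{$h^*$-adjoint oriented} if an orientation is
given on the bundle of tangents along the fibers of $Ad(EG)\to BG$.
\end{definition}

\begin{definition}
A \emph{Frobenius algebra} over $k$ is a $k$-module $A$ which is both a unital
associative algebra, with product $\mu$, and a counital coassociative coalgebra, with
coproduct $\rho$, in such a way that
\begin{equation}\label{frobrel}
(1\otimes\mu)(\rho\otimes 1)=\rho\mu=(\mu\otimes 1)(1\otimes\rho).
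\end{equation}
\end{definition}

\begin{thm}[{\cite[Theorem 3]{gr}}]\label{frob}
Suppose that $M$ is $h^*$-oriented and that $G$ is $h^*$-adjoint oriented. Then the
string product and the fusion coproduct make $A=h_*(Ad(E))$ a Frobenius algebra over $k$.
Its unit is $s_*[M]$ and its counit is $(pt)_*s_!$, where $pt:M\to\ast$.
\end{thm}

Because umkehr maps shift degrees, each of the two operations carries a sign. These signs
are left implicit in \cite{gr}. We specify them in (\ref{bullet}) and (\ref{rho}), and
the axioms then hold exactly as written: no signs are inserted when we form tensor
products of maps. The sign in the coproduct comes from the K\"unneth isomorphism, which
we normalize as
$$\kappa:h_*(X\times X)\to A\otimes A,\qquad
\kappa(a\times b)=(-1)^{g|b|}\,a\otimes b.$$

We deduce Theorem~\ref{frob} from a formula for the coproduct in terms of the product.
Write $ab$ for the string product, and let $A$ act on the two ends of $A\otimes A$, so
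that $a(b\otimes c)=ab\otimes c$ and $(b\otimes c)a=b\otimes ca$.

\begin{thm}\label{casimir}
Under the same hypotheses, let $\delta:X\to X\times X$ be the graph of inversion,
$\delta(t)=(t,t^{-1})$, and put $C=\kappa\,\delta_*[X]$. Then the fusion coproduct is
given by
$$\rho(a)=aC=Ca\qquad\text{for all }a\in A.$$
\end{thm}

The reason is that the factorizations of a group element $z$ can be listed either as
$(zt)\cdot t^{-1}$ or as $t\cdot(t^{-1}z)$. Given the formula, the Frobenius relation is
the associative law.

Gruher's proof passes through the ring spectrum $X^{-TM}$ and its Spanier--Whitehead
dual. The dual module structure gives an auxiliary nonassociative product on $A$, which
is identified by a cap product calculation and then converted into the string product by
a degree argument. Cohen and Klang \cite{ckl} recover the Frobenius algebra from a richer
structure, a twisted Calabi--Yau ring spectrum, using parameterized spectra. Frobenius
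relations for related operations on stacks are proved in \cite{bgnx} by means of Gysin
maps in a bivariant theory. Our argument needs no ring spectra or auxiliary product, and
no base change formula for $m_!$.

Several of the ingredients are known. An element with $aC=Ca$ is a Casimir element, and
describing Frobenius algebras by such elements is classical. Our $C$ is modeled on the
element $\sum\Lambda'\otimes S\Lambda''$ attached to an integral $\Lambda$ of a finite
dimensional Hopf algebra with antipode $S$; see \cite{ls} and \cite{lo}. Groupoids give
Frobenius objects in relations and in spans \cite{hcc}, \cite{ckm}. For ordinary homology,
with $M$ a point and $G$ connected, Chataur and Menichi \cite{cm} obtain the Frobenius
form by comparing it with the intersection pairing. The pairing in
section~\ref{section:string} is the one used in \cite{gs} for fiberwise monoids and
modules, with the sign that Dold \cite[VIII.13]{dold} uses for the intersection product.
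What we add is Theorem~\ref{casimir} and its use to prove Theorem~\ref{frob}.

Here is what $C$ looks like when the fiber or the base is a point.

\begin{example}
If $G$ is trivial, then $C$ is the class of the diagonal of $M$. Theorem~\ref{casimir}
says that $\Delta_*a$ is obtained by intersecting $a$ with either factor of this class.
\end{example}

\begin{example}
Let $M$ be a point and use ordinary homology. If $G$ is finite, then $A$ is the group
algebra and $C=\sum_t t\otimes t^{-1}$. If $G=S^1$, then $A=k[x]/(x^2)$ and
$\delta_*[G]=x\times 1-1\times x$. Thus $C=x\otimes1+1\otimes x$, and the sign in
$\kappa$ is what allows a two-sided counit.
\end{example}

In section~\ref{section:string} we fix conventions and construct the string product. In
section~\ref{section:fusion} we recall the fusion coproduct and compute $m_!$. The two
theorems are proved in section~\ref{section:compare}. Section~\ref{section:further}
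contains remarks on duality and on the hypotheses, none of which is needed for the proofs.

\section{The String Product on Adjoint Bundles}\label{section:string}

Throughout, $\pm$ denotes a sign that depends only on the dimensions of the manifolds
involved, and never on a homology class. Graded $k$-modules are free, so the cross
product gives a K\"unneth isomorphism for finite complexes. An element $\lambda\in k$ of
odd degree satisfies $2\lambda^2=0$. Hence either $2=0$ in $k$, and all signs may be
ignored, or $2$ is invertible and $k$ lies in even degrees. We word our sign arguments
for the second case.

We use the standard rules for cap products \cite[Part III, \S9]{adams}:
\begin{equation}\label{cap}
\begin{gathered}
\alpha\cap(\beta\cap a)=(\alpha\cup\beta)\cap a,\qquad
f_*(f^*\alpha\cap a)=\alpha\cap f_*a,\\
(\alpha\times\beta)\cap(a\times b)=(-1)^{|\beta||a|}(\alpha\cap a)\times(\beta\cap b).
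\end{gathered}
\end{equation}
They also hold with supports, where a class in $h^*(N,N-P)$ caps $h_*(N)$ into $h_*(P)$
for $P$ a closed submanifold of $N$. We put $\langle\alpha,a\rangle=(pt)_*(\alpha\cap a)$.

We also need two classical facts about closed oriented manifolds; see
\cite[Part III, \S10]{adams} and \cite[Chapter I]{dyer}. The first is Poincar\'e duality:
$\alpha\mapsto\alpha\cap[N]$ is an isomorphism from $h^*(N)$ to $h_*(N)$. The second
concerns a smooth embedding or fiber bundle $f:P\to N$, whose normal or vertical tangent
bundle is oriented compatibly with $P$ and $N$. Its umkehr map, defined by the
Pontrjagin--Thom collapse and the Thom isomorphism, is Poincar\'e dual to $f^*$:
\begin{equation}\label{umkehr}
f_!(\alpha\cap[N])=f^*\alpha\cap[P].
\end{equation}
This formula fixes our sign convention for $f_!$.

By a \emph{bundle} we will mean a smooth fiber bundle over $M$ with closed total space.
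Let $u\in h^d(M\times M,M\times M-\Delta)$ be the Thom class of the normal bundle $TM$ of
the diagonal, with the sign for which $u\cap([M]\times[M])=[M]$. For bundles $V$ and $W$,
the class $u$ pulls back to a Thom class of $V\times_M W\subset V\times W$, which we also
call $u$. For $a\in h_*(V)$ and $b\in h_*(W)$, define
\begin{equation}\label{bullet}
a\bullet b=(-1)^{d(|a|-d)}\,u\cap(a\times b)\ \in\ h_*(V\times_M W).
\end{equation}
Apart from the sign, this is the collapse map followed by the Thom isomorphism.

\begin{lemma}\label{pairing}
Let $V,W,Z$ be bundles, with homology classes $a,b,c$ respectively.
\begin{enumerate}
\item[(a)] The pairing $\bullet$ is natural for maps of bundles over $M$.
\item[(b)] $(a\bullet b)\bullet c=a\bullet(b\bullet c)$.
\item[(c)] $a\bullet(b\times c)=(a\bullet b)\times c$ and
$(a\times b)\bullet c=a\times(b\bullet c)$. Here $W\times Z$ and $V\times W$ are regarded
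as bundles through the factor $W$.
\item[(d)] Suppose that the vertical tangent bundles $T_vV$ and $T_vW$ are oriented, and
let $r$ be the rank of $T_vV$. If $\pi_1,\pi_2$ are the projections of $V\times_M W$, then
$$a\bullet[W]=\pm\,{\pi_1}_!\,a,\qquad [V]\bullet b=\pm(-1)^{r|b|}\,{\pi_2}_!\,b.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $u$ is pulled back from $M\times M$. Let $u_{12}$ and $u_{23}$ be
the pullbacks of $u$ to $V\times W\times Z$ through the indicated factors. By (\ref{cap}),
\begin{align*}
(a\bullet b)\bullet c&=(-1)^{d|b|+d}(u_{23}\cup u_{12})\cap(a\times b\times c),\\
a\bullet(b\bullet c)&=(-1)^{d|b|}(u_{12}\cup u_{23})\cap(a\times b\times c),
\end{align*}
and these are equal since $u$ has degree $d$. In (c), both sides of the first identity
are $(-1)^{d(|a|-d)}u_{12}\cap(a\times b\times c)$, and both sides of the second are
$(-1)^{d(|a|+|b|-d)}u_{23}\cap(a\times b\times c)$.

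For (d), the tangent bundle of $V\times_M W$ is $TM\oplus T_vV\oplus T_vW$. The
orientations it receives from $\pi_1$, from $\pi_2$, and from its embedding in
$V\times W$ differ only in the order of these summands, so they agree up to $\pm$. In
particular $u\cap([V]\times[W])=\pm[V\times_M W]$. Write $a=\alpha\cap[V]$ and
$b=\beta\cap[W]$. Then (\ref{cap}) gives
\begin{align*}
a\bullet[W]&=\pm(-1)^{d|a|+d|\alpha|}\,\pi_1^*\alpha\cap[V\times_M W],\\
[V]\bullet b&=\pm(-1)^{(d+r)|\beta|+d|\beta|}\,\pi_2^*\beta\cap[V\times_M W].
\end{align*}
Since $|a|+|\alpha|=\dim V$ and $|b|+|\beta|=\dim W$, the claim follows from
(\ref{umkehr}).
\end{proof}

The \emph{string product} on $A=h_*(X)$ is
$$\mu(a\otimes b)=ab=m_*(a\bullet b).$$
It is associative by (a), (b), and the associativity of $m$. Put $e=s_*[M]$. By (a) we
have $ae=a\bullet[M]$ and $ea=[M]\bullet a$. Both are $\pm a$ by (d), since the projection
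$X\times_M M\to X$ is the identity. As $ee=s_*([M]\bullet[M])=e\neq0$, both signs are
$+$. So $e$ is a unit.

\section{The Fusion Coproduct on Adjoint Bundles}\label{section:fusion}

Let $ad(E)=E\times_G\mathfrak g$ be the bundle of Lie algebras of $X$. Restricting the
adjoint orientation to the unit section of $Ad(EG)$, and pulling back along the
classifying map of $E$, gives an orientation of $ad(E)$. The action of each fiber of $X$
on itself by right multiplication identifies $T_vX$ with $p^*ad(E)$. This orients $T_vX$,
and hence $X$.

The fibers of $m$ are the orbits of the free right action
$$(x,y)\cdot t=(xt,\,t^{-1}y),$$
where $x,y,t$ lie in one fiber of $X$. So the vertical tangent bundle of $m$ is likewise
a pullback of $ad(E)$, and is oriented. We obtain an umkehr map $m_!$ of degree $g$, and
the \emph{fusion coproduct} is
\begin{equation}\label{rho}
\rho=\kappa\,\tD_*m_!:A\to A\otimes A.
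\end{equation}

We compute $m_!$ from the two ways of listing factorizations. Define maps from
$X\times_M X$ to itself by
$$\phi(z,t)=(zt,\,t^{-1}),\qquad\psi(t,z)=(t,\,t^{-1}z).$$

\begin{lemma}\label{shear}
For $a\in A$ we have
$$m_!a=\pm\,\phi_*(a\bullet[X])=\pm(-1)^{g|a|}\,\psi_*([X]\bullet a).$$
\end{lemma}

\begin{proof}
The maps $\phi$ and $\psi$ are diffeomorphisms with $m\phi=\pi_1$ and $m\psi=\pi_2$. They
are equivariant:
$$\phi(z,tt')=\phi(z,t)\cdot t',\qquad\psi(tt',z)=\psi(t,z)\cdot t'.$$
So they preserve the identifications of the vertical tangent bundles with $ad(E)$, and
hence the orientations. Therefore $m_!=\phi_*{\pi_1}_!=\psi_*{\pi_2}_!$. Now apply
Lemma~\ref{pairing}(d).
\end{proof}

A constant sign in $m_!$ is a matter of convention, since changing it merely negates the
coproduct and the counit. We fix it so that $m_!a=\phi_*(a\bullet[X])$.

\section{Comparison of the Two Operations}\label{section:compare}

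Write $\gamma=\delta_*[X]=\sum\gamma'\times\gamma''$, where the factors are homogeneous
and $|\gamma'|+|\gamma''|=d+g$. Thus $C=\sum(-1)^{g|\gamma''|}\gamma'\otimes\gamma''$. The
map $\delta$ is a map over $M$, whichever factor is used to make $X\times X$ a bundle.

\begin{proof}[Proof of Theorem~\ref{casimir}]
The map $\tD\phi$ is the composite
$$(z,t)\ \stackrel{1\times\delta}{\longmapsto}\ (z,t,t^{-1})\
\stackrel{m\times1}{\longmapsto}\ (zt,t^{-1}).$$
So Lemma~\ref{shear} and parts (a) and (c) of Lemma~\ref{pairing} give
$$\tD_*m_!a=(m\times1)_*(a\bullet\gamma)=\sum a\gamma'\times\gamma''.$$
Applying $\kappa$, we get $\rho(a)=aC$. In the same way $\tD\psi$ is the composite of
$\delta\times1$ and $1\times m$, so
$$\tD_*m_!a=\pm(-1)^{g|a|}(1\times m)_*(\gamma\bullet a)
=\pm(-1)^{g|a|}\sum\gamma'\times\gamma''a.$$
Since $|\gamma''a|=|\gamma''|+|a|-d$, applying $\kappa$ gives $\rho(a)=\pm Ca$. Taking
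$a=e$ in the two formulas yields $C=\pm C$. Now $C\ne0$, because $\gamma$ projects to
$[X]$, so the sign is $+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frob}]
We saw in section~\ref{section:string} that $A$ is an associative algebra with unit $e$.
By Theorem~\ref{casimir},
$$\rho(a)b=(Ca)b=\rho(ab)=a(bC)=a\rho(b),$$
and this is the Frobenius relation (\ref{frobrel}). If $C=\sum x_i\otimes y_i$, then
$\rho(a)=\sum x_i\otimes y_ia$, and
$$(\rho\otimes1)\rho(a)=\sum_{i,j}x_i\otimes y_ix_j\otimes y_ja
=\sum_i x_i\otimes y_i\rho(a)=(1\otimes\rho)\rho(a).$$
So $\rho$ is coassociative.

It remains to find the counit. By Poincar\'e duality there is a class $\theta\in h^g(X)$
with $\theta\cap[X]=e$. Let $p_1,p_2$ be the projections of $X\times X$. Since
$p_1\delta=1$, $p_2\delta=\iota$, and $\iota s=s$, the rules (\ref{cap}) give
\begin{align*}
\sum\langle\theta,\gamma'\rangle\,\gamma''
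&={p_2}_*\big((\theta\times1)\cap\gamma\big)=\iota_*(\theta\cap[X])=e,\\
\sum(-1)^{g|\gamma'|}\,\gamma'\,\langle\iota^*\theta,\gamma''\rangle
&={p_1}_*\big((1\times\iota^*\theta)\cap\gamma\big)=\theta\cap[X]=e.
\end{align*}
In the first sum only terms with $|\gamma''|\equiv d\pmod 2$ contribute, and in the
second $|\gamma'|+|\gamma''|=d+g$. Hence the functionals
$\epsilon=(-1)^{gd}\langle\theta,-\rangle$ and
$\epsilon'=(-1)^{g(d+g)}\langle\iota^*\theta,-\rangle$ satisfy
$$(\epsilon\otimes1)C=e=(1\otimes\epsilon')C.$$
From $\rho(a)=Ca$ we see that $\epsilon$ is a left counit, and from $\rho(a)=aC$ that
$\epsilon'$ is a right counit. They coincide, as both equal
$(\epsilon\otimes\epsilon')\rho$. Finally, if $a=\alpha\cap[X]$, then
$$(pt)_*s_!a=\langle s^*\alpha,[M]\rangle=\langle\alpha,\theta\cap[X]\rangle
=(-1)^{g|\alpha|}\langle\theta,a\rangle.$$
This vanishes unless $|\alpha|\equiv d\pmod2$, so it equals $\epsilon(a)$.
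\end{proof}

The counit identities can be written as
$a=\sum\epsilon(ax_i)\,y_i=\sum x_i\,\epsilon(y_ia)$. So the associative form
$\epsilon\mu$ is nondegenerate, and $A$ is also a Frobenius algebra in the classical
sense.

\section{Further Remarks}\label{section:further}

The duality between the string and fusion products can be read off from $C$. For
$a\in A$ define $\lambda_a\in\mathrm{Hom}_k(A,k)$ by $\lambda_a(c)=\epsilon(ac)$. Then
$$(\lambda_a\otimes\lambda_b)\rho(c)=\sum\epsilon(ax_i)\,\epsilon(by_ic)=\epsilon(bac).$$
Thus $a\mapsto\lambda_a$ is an anti-isomorphism from the string algebra onto the fusion
algebra $\mathrm{Hom}_k(A,k)\cong h^*(X)$.

Gruher also states a duality of spectra \cite[Theorem 5]{gr}. We have not used it, and
her argument for it is already direct; we recall it for completeness. Atiyah duality
\cite{a} pairs $N^\xi$ with $N^{-\xi-TN}$ for a closed manifold $N$, and it exchanges maps
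of manifolds with their collapse maps. Since $TX=TM\oplus T_vX$, the dual of $X^{-TM}$ is
$X^{-T_vX}$. The product on $X^{-TM}$ is the collapse for $\tD$ followed by $m$. Its dual
is therefore the collapse for $m$ followed by $\tD$, which induces the fusion product
$m^!\tD^*$ after Thom isomorphisms.

We close with three comments on the hypotheses.

\begin{remark}
An orientation of $T_vX$ must be normalized, as in section~\ref{section:fusion}, so that
it comes from the base. For example, let $M$ be a point and $G$ a finite group, and use
rational homology. A Thom class of the zero bundle is then any nowhere vanishing function.
An arbitrary choice gives a coproduct $z\mapsto\sum_{xy=z}w(x,y)\,x\otimes y$, and
(\ref{frobrel}) forces $w$ to be constant.
\end{remark}

\begin{remark}
The proof applies to any smooth bundle of compact Lie groups over $M$ whose bundle of Lie
algebras is oriented. The stronger assumption that the orientation comes from $BG$ makes
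it immaterial whether vertical tangent vectors are trivialized by left or by right
translation. The two trivializations differ by the tautological automorphism of $p^*E$.
This preserves a Thom class pulled back from $BG$, since any two $G$-maps $p^*E\to EG$
are $G$-homotopic.
\end{remark}

\begin{remark}
Commutativity of $h^*$ was used only to move scalars, Thom classes, and fundamental
classes past other classes. The proof therefore also covers noncommutative theories, such
as Morava $K$-theory at the prime $2$, when these classes are central. Some such condition
is needed even for trivial $G$. Multiplying a central Thom class by a unit $w\in h^0(M)$
makes the string product Poincar\'e dual to $(\alpha,\beta)\mapsto w\cup\alpha\cup\beta$,
which has a two-sided unit only if $w$ is central.
\end{remark}

\end{document}
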